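\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\Pj}{\mathbb P}\newcommand{\kk}{\Bbbk}
\newcommand{\W}{\mathcal W}\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}\newcommand{\piv}{\mathfrak p}\newcommand{\uu}{\mathfrak u}
\newcommand{\cl}[1]{\mathsf{#1}}\newcommand{\CP}[1]{\mathsf C_{#1}\mathsf P}
\newcommand{\sP}{\#\mathsf P}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\st}{st}\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\poly}{poly}

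\title{Equidimensional components and Chow forms\\ at low levels of the counting hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrews, Garg, Oliveira and Schost showed that the Chow forms of the equidimensional components of a variety over $\Q$ can be computed at some unspecified level of the counting hierarchy. We locate their problems to within one level, up to randomization, and extend the upper bounds to all finite fields. For a variety given by arithmetic circuits over $\Q$ or a finite field, randomized polynomial time with an oracle for $\CP2=\cl{PP}^{\cl{PP}}$ suffices to
\begin{enumerate}
\item compute the degree of each equidimensional component,
\item decide whether its Chow form vanishes at a point, and whether it contains a point, and
\item decide membership in the closure of the image of the variety under a polynomial map.
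\end{enumerate}
In particular, approximate polynomial satisfiability is in $\cl{BPP}^{\CP2}$. The best previous bounds were $\cl{BPP}^{\CP3}$ over $\Q$ and $\cl{CH}$ over finite fields. The support of the Chow form can be decided in $\cl{BPP}^{\CP3}$. We also show that its coefficients are hard for the second level.

The main technical result evaluates, at the second level, a sum over the roots of one polynomial system whose weights depend arbitrarily on the numbers of roots of other systems. One such sum replaces all the GCD, squarefree part and factor lifting steps of the earlier algorithm.
\end{abstract}

\tableofcontents

\section{Introduction}

The solution set of a polynomial system splits canonically into pieces of pure dimension. Computing this decomposition is a basic task of algebraic geometry, and for three decades the best complexity bound for it was polynomial space. It is now known to lie in the counting hierarchy $\cl{CH}$, whose levels are $\CP1=\cl{PP}$ and $\CP{j+1}=\cl{PP}^{\CP j}$. This paper asks how many levels are needed, and whether the characteristic of the field matters.

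\paragraph{Feasibility and counting.}
Koiran \cite{Koi96} placed feasibility over $\mathbb C$ in $\cl{AM}$ under the generalized Riemann hypothesis. B\"urgisser and Cucker \cite{BC06} studied the $\sP$-hard problem of counting solutions. Andrews, Garg and Schost \cite{AGS26} brought both problems into $\cl{CH}$, over finite fields as well, by computing multivariate resultants in constant depth.

\paragraph{Equidimensional components.}
Polynomial space bounds follow from the work of Giusti and Heintz \cite{GH91}, and Jeronimo, Krick, Sabia and Sombra \cite{JKSS04} computed the Chow forms of the components in exponential time. Andrews, Garg, Oliveira and Schost \cite{AGOS26} compute these Chow forms in $\cl{CH}$. They deduce $\cl{CH}$ bounds for degrees, for membership in a component, and for membership in certain image closures. These results are over $\Q$, because the GCD and factor lifting routines behind them are developed in characteristic zero.

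\paragraph{Approximate polynomial satisfiability.}
The problem $\cl{APS}$ of Guo, Saxena and Sinhababu \cite{GSS19} asks whether the origin lies in the closure of the image of a polynomial map. Three independent works \cite{AGOS26,AHPS26,BSTW26} place it in $\cl{CH}$. Over $\Q$, Balaji, Shirmohammadi, Tavenas and Worrell \cite{BSTW26} also reduce it to the existential theory of the reals. That theory is in $\cl{CH}$ \cite{Mei26,OAI26}, and Meiburg \cite{Mei26} gives the bound $\cl{BPP}^{\CP3}$.

\paragraph{Summary of the state of the art.}
No level is specified in \cite{AGOS26}. We know of no $\cl{CH}$ bound for equidimensional decomposition in positive characteristic, and of no hardness result for it above the first level. The lowest level known to us for $\cl{APS}$ is $\cl{BPP}^{\CP3}$, and only over $\Q$.

\subsection{Our results}

\noindent\textbf{Setup.}
The field $\F$ is $\Q$ or a finite field that is part of the input. Forms $F_1,\dots,F_m\in\F[x_0,\dots,x_n]$ are given by arithmetic circuits, so their degrees may be exponential. They define $V\subseteq\Pj^n$ over $\overline\F$. We write $V_k$ for the union of the $k$-dimensional irreducible components of $V$. Its Chow form $C_{V_k}$ is scaled to have lexicographic leading coefficient $1$. The input length is $s$.

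\begin{theorem}[Degree, zeros and membership]\label{thm:degree}
A randomized polynomial-time algorithm with a $\CP2$ oracle computes $\deg V_k$ and decides whether $V_k$ meets a given linear subspace. In particular, deciding whether $C_{V_k}$ vanishes at a given point, and whether a given point lies on $V_k$, are in $\cl{BPP}^{\CP2}$. The statements on degree and membership also hold for affine varieties.
\end{theorem}

Thus the degree of a variety and the number of its isolated points have the same bound. Both are $\sP$-hard. The coefficients of the Chow form cost one more level.

\begin{theorem}[Chow form coefficients]\label{thm:coeff}
Over a finite field, a randomized polynomial-time algorithm with a $\CP3$ oracle computes any given coefficient of $C_{V_k}$. Over $\Q$, it computes the coefficient modulo a given prime, for all but $2^{\poly(s)}$ primes. In both cases, deciding whether the coefficient is zero is in $\cl{BPP}^{\CP3}$.
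\end{theorem}

The corresponding result on images in \cite{AGOS26} assumes that the source is irreducible, of dimension one less than the target space. We need no hypothesis.

\begin{theorem}[Image closure membership]\label{thm:image}
Given circuits over $\F$ for the equations of a variety $X\subseteq\A^n$ and for a polynomial map $h:\A^n\to\A^m$, and a point $a\in\F^m$, deciding whether $a\in\overline{h(X)}$ is in $\cl{BPP}^{\CP2}$. In particular, $\cl{APS}\in\cl{BPP}^{\CP2}$ over $\Q$ and over finite fields.
\end{theorem}

Our last result shows that Theorem~\ref{thm:coeff} is at most one level from optimal, up to randomization.

\begin{theorem}[Hardness]\label{thm:hard}
For every $\Gamma\in\cl{GapP}^{\cl{PP}}$ there is a polynomial-time map taking a string $a$ to forms over $\Z$ and a monomial whose coefficient in $C_{V_0}$ is $\Gamma(a)$. The same holds over $\F_p$, modulo $p$, for every prime above an exponential bound. Hence the zero test for coefficients over $\Q$ is $\cl{C_=P}^{\cl{PP}}$-hard. It is not in $\cl{BPP}^{\cl{PP}}$ unless $\cl{CH}=\CP2$.
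\end{theorem}

\begin{remark}
Since $\cl{BPP}^{\CP j}\subseteq\CP{j+1}$, the decision problems of Theorems~\ref{thm:degree} and~\ref{thm:image} are in $\CP3$, and that of Theorem~\ref{thm:coeff} is in $\CP4$. Two things done in \cite{AGOS26} are not redone here: computing the binary digits of integer coefficients, and solving $\cl{APS}$ over number fields and function fields. We do not close the one-level gaps, and we prove nothing about irreducible components.
\end{remark}

\subsection{Proof overview}

Restricting $C_{V_k}$ to a generic line gives a univariate polynomial whose roots correspond to the isolated solutions of an explicit system. Perturbing that system in the manner of Canny \cite{Can90} and Ierardi \cite{Ier89} leaves finitely many roots $x$. Several of them may converge to one isolated point, and others converge to points of larger components. The algorithm of \cite{AGOS26} corrects both defects by operations on polynomials of exponential degree, each of which uses further levels.

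\paragraph{Weights in place of pruning.}
We keep all roots and weight them. A root gets weight $0$ if its limit is not an isolated solution. Otherwise it gets weight $1/\nu$, where $\nu$ roots share that limit. The weight is a function of a few integers $\nu_i(x)$, each of which counts the roots $y$ of an auxiliary system that satisfy some size conditions.

\paragraph{Two levels for a sum of products.}
By Fourier inversion it suffices to treat the weights $\zeta^{\nu(x)}$. Such a weight is the limit of a product $\prod_y(\zeta-b(x,y))/(1-b(x,y))$, where $b$ is infinitesimal at the roots to be counted and infinite at the others. The logarithm of this product is a trace, which costs one level. Exponentiating costs a second. The sum over $x$ is linear, so it merges into the second level. The common denominator is a product of the same kind, so the limit is a quotient of two second-level coefficients.

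\paragraph{Small characteristic.}
Modulo $p$ we cannot exponentiate or divide by $\nu$, and a sum only determines a count modulo $p$. We therefore lift to Witt vectors. The Artin--Hasse factorization turns a series with known logarithm into a product of binomials, which is evaluated by discrete logarithms. A congruence for power sums then shows that a limit taken in characteristic $p$ can be read off the lift modulo a high power of $p$.

\subsection{Related work}

The problems, and the plan of perturbing and then discarding the points on larger components, come from \cite{AGOS26}; see also \cite{JKSS04}. The closest work on explicit levels is Meiburg's \cite{Mei26}. It uses the trace formula of Lemma~\ref{lem:trace}, computes in Galois rings, and saves levels by leaving sums unevaluated. We use all three devices. Its nested norms for real feasibility take three levels, and the point of Theorem~\ref{thm:engine} is that our nested sums take two. That paper also treats complex feasibility, for which we claim nothing new.

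Coefficients of a circuit modulo a prime are computed in $\cl{FP}^{\sP}$ by Koiran and Perifel \cite{KP07}; see also \cite{FMM11}. Iterated multiplication by discrete logarithms goes back to \cite{BCH86}, and the integrality step in Lemma~\ref{lem:exp} is Dwork's \cite{Dwo60}. Valuations of resultant coefficients are compared in \cite{BSTW26}. Primes of bad reduction are studied in \cite{ES26}; we prove the statement we need directly. According to \cite{AHPS26}, Bhargav, Curticapean, Jindal and Shukla have shown that a bit of the resultant is $\sP$-hard.

\subsection{AI methodology}

The results, proofs and text of this paper were produced by an AI system.

\section{Preliminaries}

\subsection{Notation and conventions}

A quantity is \emph{exponential} if it is at most $2^{\poly(s)}$. In every use, such a bound is computable in polynomial time. Circuits are division-free, and over $\Q$ we clear denominators so that their constants are integers. Degree bounds for circuits refer to the formal degree. We write $\coeff(G,\uu)$ for the coefficient of the monomial $\uu$ in $G$, and we set $0^0=1$.

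For a finite field $\F_Q$ of characteristic $p$, let $\W$ be its ring of Witt vectors, that is, the unramified extension of $\Z_p$ with residue field $\F_Q$. The Teichm\"uller lift of $a\in\overline\F_Q$ is $[a]$. In any commutative ring,
\begin{equation}\label{eq:power}
a\equiv b\pmod p\quad\Longrightarrow\quad a^{p^K}\equiv b^{p^K}\pmod{p^{K+1}}.
\end{equation}
With $K$ in unary, ring operations, Teichm\"uller lifts and Frobenius in $\W/p^K$ take polynomial time.

\subsection{Algebraic geometry}

\paragraph{Chow forms.}
A matrix $u=(u_{il})$ with $0\le i\le k$ and $0\le l\le n$ defines the linear space $\Lambda_u=\{x\in\Pj^n:ux=0\}$. The Chow form $C_{V_k}(u)$ is the squarefree polynomial that vanishes exactly when $\Lambda_u$ meets $V_k$. It has coefficients in $\F$ and is homogeneous of degree $(k+1)\deg V_k$. It equals $1$ if $V_k$ is empty.

\paragraph{Monic systems.}
A \emph{monic system} over a ring consists of equations $x_i^d=g_i(x)$, for $1\le i\le n$, with $\deg g_i<d$. We allow $n=0$. The quotient algebra is free of \emph{rank} $d^n$, with basis the monomials having all exponents below $d$. We write $\Tr h$ and $\Nm h$ for the trace and determinant of multiplication by $h$. Both commute with base change. Over an algebraically closed field they are the sum and the product of $h$ over the $d^n$ roots. \emph{Roots are always counted with multiplicity.} The following is the classical residue formula for traces; see \cite{CDS96}, and \cite[Section~2]{Mei26} for this form.

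\begin{lemma}\label{lem:trace}
Let $J$ be the Jacobian determinant of the polynomials $x_i^d-g_i$, and let $a>\deg h$. Then $\Tr h$ is the coefficient of $(x_1\cdots x_n)^{da-1}$ in
$hJ\prod_i\sum_{l<a}g_i^l\,x_i^{d(a-1-l)}$.
\end{lemma}

When $a$ is a power of two, the inner sum equals $\prod_{2^l<a}(g_i^{2^l}+x_i^{d2^l})$. So if $h$ and the $g_i$ have polynomial-size circuits, the whole expression has one.

\paragraph{Infinitesimals.}
Let $\kk$ be algebraically closed and let $\xi$ be a list of variables, each declared \emph{small} or \emph{large}. Two monomials are compared at the last variable where their exponents differ. A higher exponent gives the larger monomial if that variable is large, and the smaller one if it is small. Sending a polynomial to its largest monomial defines a valuation $|\cdot|$, written multiplicatively. We extend it to $\Omega=\overline{\kk(\xi)}$. The residue field is $\kk$, and $\bar a$ denotes the residue of an element with $|a|\le1$.

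Each $a\ne0$ has $|a|=|\xi^e|$ for a unique rational vector $e$. If $a$ is algebraic over $\kk(S)$ for a set $S$ of variables, then $e$ is supported on $S$. The \emph{scale} of $a$ is the last variable in the support of $e$.

Suppose the last variable $t$ is large. Let $O$ consist of all elements except those of scale $t$ with $|a|>1$. This is a valuation ring. Its maximal ideal $\mm$ consists of $0$ and the elements of scale $t$ with $|a|<1$. The ring $O$ contains the algebraic closure $\Omega'$ of the field generated over $\kk$ by the other variables. Its residue field is algebraic over $\Omega'$, hence equal to $\Omega'$. We write $\st:O\to\Omega'$ for the reduction. The same argument in a subfield shows that if $a\in O$ is algebraic over $\kk(S,t)$, with $t\notin S$, then $\st a$ is algebraic over $\kk(S)$.

\begin{lemma}\label{lem:perturb}
Let $h_1,\dots,h_m\in O[y_1,\dots,y_n]$ have degree less than $d$. Let $\lambda_{ij}\in\Omega'$ be algebraically independent over a field containing the coefficients of the $\st h_j$. If $P$ is an isolated common zero of the $\st h_j$, then the monic system $y_i^d=t\sum_j\lambda_{ij}h_j(y)$ has a root $y\in O^n$ with $\st y=P$.
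\end{lemma}

\begin{proof}
Let $Z$ be the zero set of the $\st h_j$. For each $y\notin Z$, the equations $\sum_j\lambda_{ij}(\st h_j)(y)=0$ impose $n$ independent linear conditions on $\lambda$. By a dimension count, for generic $\lambda$ they have finitely many solutions outside $Z$. So $P$ is an isolated solution of these $n$ equations.

They are the reductions of the $n$ polynomials $\sum_j\lambda_{ij}h_j-t^{-1}y_i^d\in O[y]$. When $n$ polynomials in $n$ variables over a local ring have an isolated zero in the closed fiber, their quotient ring is flat near that zero \cite[Tags 00ST and 00SW]{Stacks}. By going down, the prime of $P$ contains a prime of the generic fiber. That fiber is finite over $\Omega$, so this prime is a root $y$. Thus every polynomial in $O[Y]$ that vanishes at $y$ reduces to one that vanishes at $P$. Applied to $y_i^{-1}Y_i-1$, this excludes $y_i\notin O$. Applied to $Y_i-y_i$, it gives $\st y=P$.
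\end{proof}

\subsection{Computation and the counting hierarchy}

Let $\cl A_1=\cl{NP}$, $\cl A_2=\cl{PP}$ and $\cl A_3=\CP2$. Then
\begin{equation}\label{eq:levels}
\sP^{\cl A_j}\subseteq\cl{FP}^{\CP j}\qquad(j=1,2,3).
\end{equation}
For $j=1$ this is the theorem of Toda and Watanabe \cite{TW92}. For $j=2,3$ it is binary search. With any of these oracles, polynomial time suffices to factor integers, to construct canonical extensions and primitive elements of finite fields, and to take discrete logarithms.

\begin{definition}
A family $(c_w)$ of elements of $\W/p^K$ is a \emph{$j$-sum} if $c_w=\sum_{z\in\{0,1\}^{\poly(|w|)}}g(w,z)$ for some $g\in\cl{FP}^{\cl A_j}$. The index $w$ includes the field, $K$ in unary, and any circuits under discussion.
\end{definition}

By expanding, $j$-sums are closed under exponentially long sums and under products of two factors. They are also closed under $\Z_p$-linear maps and substitutions of indices computed in $\cl{FP}^{\cl A_j}$. In particular, polynomials of exponential degree whose coefficients are $j$-sums are closed under multiplication. Each coordinate of a $j$-sum in a basis over $\Z_p$ is congruent to a $\sP^{\cl A_j}$ function: represent the coordinate of every summand in $[0,p^K)$. By \eqref{eq:levels}, a $j$-sum can be evaluated in $\cl{FP}^{\CP j}$.

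\begin{lemma}\label{lem:tools}
Consider families of polynomials of exponential degree in polynomially many variables.
\begin{enumerate}
\item[(a)] Suppose $G$, over $\W$, can be evaluated modulo $p^K$ in $\cl{FP}^{\cl A_j}$ at Teichm\"uller points of finite extensions of $\F_Q$. Then its coefficients are $j$-sums.
\item[(b)] Let a monic system over $\W[\xi]$ be given by circuits. If $h$ is given by a circuit, the coefficients of $\Tr h$ are $1$-sums. If the coefficients of $h$ are $j$-sums, so are those of $\Tr h$.
\item[(c)] Suppose $G\ne0$, over $\F_Q$, has coefficients that are $j$-sums modulo $p$. Then its largest monomial, in any of the orders above, and the coefficient of that monomial can be found in randomized polynomial time with a $\CP j$ oracle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an extension $\F_{Q'}$ with $Q'-1>\deg G$. If $G$ has $r$ variables and $X^e$ has degree below $Q'-1$, then
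\begin{equation}\label{eq:interp}
\coeff(G,X^e)=(Q'-1)^{-r}\sum_{\tau\in(\F_{Q'}^*)^r}G([\tau])\,[\tau]^{-e}.
\end{equation}
Apply a $\W$-linear projection onto $\W$ to each summand.

(b) The first claim follows from (a) and Lemma~\ref{lem:trace}. For the second, write $h=\sum_eh_e(\xi)x^e$ and use $\Tr h=\sum_eh_e\Tr(x^e)$.

(c) Use binary search in the monomial order. The sum of the terms of $G$ above a threshold, evaluated at a random point of a large extension, is a $j$-sum. By the Schwartz--Zippel lemma its value tells us whether any such term exists.
\end{proof}

\section{Weighted sums over roots}

\subsection{From logarithms to coefficients}

The first lemma says that exponentiation costs one level in every characteristic.

\begin{lemma}\label{lem:exp}
Let $j\in\{1,2\}$ and let $R$ range over a family in $1+\eta\,\W[\xi][[\eta]]$. Let $M$ be exponential and $p^L\ge M$, with $L$ and $K$ in unary. Suppose that $p^L\log R$ modulo $\eta^M$ is a polynomial over $\W$ of exponential degree, and that its coefficients modulo $p^{2L+1}$ are $j$-sums. Then the coefficients of $R^{p^K}$ modulo $(p^{K+1},\eta^M)$ are $(j+1)$-sums.
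\end{lemma}

\begin{proof}
Let $\Phi$ act as Frobenius on $\W$ and raise each variable to its $p$th power. Since $R^p/\Phi(R)\equiv1\pmod p$, the series $a=\log R-\Phi(\log R)/p$ has coefficients in $\W$. Moreover $\log R=\sum_{l\ge0}\Phi^l(a)/p^l$.

Let $\gamma$ generate $\F_Q^*$. The elements $[\gamma]^i$ with $0\le i<[\F_Q:\F_p]$ form a basis of $\W$ over $\Z_p$. Write $a=\sum_{\uu,i}a_{\uu,i}[\gamma]^i\uu$, where $\uu$ runs over monomials and $a_{\uu,i}\in\Z_p$. With $\mu$ the M\"obius function,
\[
\sum_{l\ge0}\frac{X^{p^l}}{p^l}=-\sum_{p\nmid m}\frac{\mu(m)}m\log(1-X^m).
\]
Therefore
\[
R=\prod_{\uu,\,i,\;p\nmid m}\bigl(1-([\gamma]^i\uu)^m\bigr)^{e(\uu,i,m)},
\qquad e(\uu,i,m)=-a_{\uu,i}\,\mu(m)/m\in\Z_p.
\]
Every $\uu$ here is divisible by $\eta$. Modulo $(p,\eta^M)$, only an explicit exponential range of factors matters, and the exponents matter only modulo $p^L$.

The element $p^{L+1}a=p\cdot p^L\log R-\Phi(p^L\log R)$ has coefficients that are $j$-sums modulo $p^{2L+1}$. So there is a $\sP^{\cl A_j}$ function $G(\uu,i,m)$ congruent to $p^{L+1}e(\uu,i,m)$ modulo $p^{2L+1}$. Its values are divisible by $p^{L+1}$. Taking the product over that range gives a polynomial
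\[
\widetilde R=\prod\bigl(1-(\gamma^i\uu)^m\bigr)^{G(\uu,i,m)/p^{L+1}}\in\F_Q[\xi,\eta]
\]
of exponential degree, congruent to $R$ modulo $(p,\eta^M)$.

Two $\sP^{\cl A_j}$ queries evaluate $\widetilde R$ at a point $\tau$ over an extension $\F_{Q'}$. The first adds up $G$ over the binomials that vanish at $\tau$. It is positive exactly when $\widetilde R(\tau)=0$. The second adds up $G$ times the discrete logarithm of the binomial, over the remaining binomials. If $\widetilde R(\tau)\neq0$, this is the logarithm of $\widetilde R(\tau)^{p^{L+1}}$. As $p$ is invertible modulo $Q'-1$, we recover $\widetilde R(\tau)$. By \eqref{eq:levels}, the evaluation is in $\cl{FP}^{\cl A_{j+1}}$.

Let $\widehat R$ be a lift of $\widetilde R$ to $\W$ of the same degree. By \eqref{eq:power}, $\widehat R^{p^K}\equiv R^{p^K}$ modulo $(p^{K+1},\eta^M)$, and $\widehat R^{p^K}([\tau])\equiv[\widetilde R(\tau)]^{p^K}$ modulo $p^{K+1}$. Now apply Lemma~\ref{lem:tools}(a) to $\widehat R^{p^K}$.
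\end{proof}

\subsection{Tests and limits}

\begin{definition}
An \emph{instance} consists of a monic system $\X$ in variables $x$ over $\kk[\xi]$, a polynomial $\sigma\in\kk[\xi,x]$, and $r$ \emph{tests}. The $i$th test is a monic system $\Y_i$ in variables $y$ over $\kk[\xi,x]$, of rank $D_i$, with a list of polynomials $b_{i1},b_{i2},\ldots\in\kk[\xi,x,y]$.

Let $x$ be a root of $\X$ in $\Omega$. A root $y$ of $\Y_i$ at $x$ \emph{passes} if $|b_{il}(x,y)|\le1$ for all $l$. Let $\nu_i(x)$ be the number of roots that pass, and put $\nu=(\nu_1,\dots,\nu_r)$. Let $\bar\sigma(x)$ be the residue of $\sigma(x)$ if $|\sigma(x)|\le1$, and $0$ otherwise.
\end{definition}

Put a new small variable $\eta$ at the front of the list $\xi$. Writing $\Nm_i$ and $\Tr_i$ for the norm and trace of $\Y_i$, define
\[
b_i=\sum_{l\ge1}\eta^lb_{il},\qquad
B=(1-\eta\sigma^2)\prod_i\Nm_i(1-b_i),\qquad H=\Nm_\X B.
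\]
The polynomial $H\in\kk[\eta,\xi]$ is $1$ modulo $\eta$, so it is nonzero. Its largest monomial $\piv$ is the \emph{pivot}. Let $c=\coeff(H,\piv)$. For an integer $\kappa\ge0$ and $\zeta\in\kk^r$, put
\[
\rho=\Bigl(\frac{\sigma}{1-\eta\sigma^2}\Bigr)^{\kappa}\prod_i\frac{\Nm_i(\zeta_i-b_i)}{\Nm_i(1-b_i)},
\qquad E(T)=\Nm_\X\bigl(B^{\kappa+1}T-B^{\kappa+1}\rho\bigr).
\]
Since $B^{\kappa+1}\rho$ is a polynomial, $E\in\kk[\eta,\xi][T]$.

\begin{lemma}\label{lem:limit}
No monomial in $(\eta,\xi)$ larger than $\piv^{\kappa+1}$ occurs in $E$, and
\[
\coeff(E,\piv^{\kappa+1})=c^{\kappa+1}\prod_x\bigl(T-\bar\sigma(x)^\kappa\zeta^{\nu(x)}\bigr),
\]
where $x$ runs over the roots of $\X$.
\end{lemma}

\begin{proof}
The roots $x$ and $y$ are algebraic over $\kk(\xi)$. Hence the nonzero terms $\eta^lb_{il}(x,y)$ have distinct valuations, and a positive power of $\eta$ does not change whether such a value exceeds $1$. So $|b_i(x,y)|<1$ if $y$ passes, and $|b_i(x,y)|>1$ if it does not. The residue of $(\zeta_i-b_i)/(1-b_i)$ is $\zeta_i$ in the first case and $1$ in the second.

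If $|\sigma(x)|\le1$, then $\sigma/(1-\eta\sigma^2)$ has residue $\bar\sigma(x)$ at $x$. Otherwise its valuation is $1/|\eta\sigma(x)|<1$. Thus $|\rho(x)|\le1$, with residue $\bar\sigma(x)^\kappa\zeta^{\nu(x)}$. Divide the identity $E=H^{\kappa+1}\prod_x(T-\rho(x))$ by $\piv^{\kappa+1}$ and take residues.
\end{proof}

\subsection{Weighted sums at the second level}

\begin{theorem}\label{thm:engine}
Let an instance with $\kk=\overline\F_Q$ be given by circuits over $\F_Q$, and suppose $Q-1>D_i$ for all $i$.
\begin{enumerate}
\item[(a)] The pair $(\piv,c)$ can be found in randomized polynomial time with a $\CP2$ oracle.
\item[(b)] Let $\omega:\mathbb N^r\to\Z/p^{K+1}$ be computable in polynomial time. Then
\[
\sum_x\omega(\nu(x))\,[\bar\sigma(x)]^{\kappa p^K}\pmod{p^{K+1}}
\]
is a $2$-sum. Its index includes $\piv$, $c$, and $\kappa$ in binary.
\end{enumerate}
\end{theorem}

\begin{proof}
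Take $\zeta\in(\F_Q^*)^r$. Replace $\zeta$ and all constants of the circuits by their Teichm\"uller lifts. The systems remain monic, and from now on $B,H,\rho,E$ denote the resulting objects over $\W$. Put $N=p^K$.

\emph{Coefficients.}
We have $\rho=\epsilon\,\sigma^\kappa U$, where $\epsilon=\prod_i[\zeta_i]^{D_i}$ and
\[
U=(1-\eta\sigma^2)^{-\kappa}\prod_i\frac{\Nm_i(1-[\zeta_i]^{-1}b_i)}{\Nm_i(1-b_i)}\in1+\eta\,\W[\xi,x][[\eta]].
\]
For $b$ divisible by $\eta$ we have $\log\Nm_i(1-b)=-\sum_m\Tr_i(b^m)/m$. Also $\log H=\Tr_\X\log B$. Modulo $\eta^M$ only $m<M$ contributes, and $p^L/m\in\Z_p$ when $p^L\ge M$. So by Lemma~\ref{lem:tools}(b), for any exponential $M$, both $H$ and $H^{\kappa+1}U$ satisfy the hypothesis of Lemma~\ref{lem:exp} with $j=1$. Here $x$ is treated as further variables.

Hence the coefficients of $H$ modulo $p$ are $2$-sums, and (a) follows from Lemma~\ref{lem:tools}(c). Likewise, by Lemma~\ref{lem:tools}(b), the coefficients modulo $p^{K+1}$ of
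\[
\Psi:=H^{(\kappa+1)N}\Tr_\X(\rho^N)=\epsilon^N\Tr_\X\bigl(\sigma^{\kappa N}(H^{\kappa+1}U)^N\bigr)
\]
are $2$-sums.

\emph{Reading off the limit.}
For a polynomial $G=\sum_{i=0}^DG_iT^{D-i}$, define $P_m(G)$ by
\[
-\sum_{m\ge1}P_m(G)\frac{z^m}m=\log\Bigl(1+\sum_{i\ge1}G_0^{i-1}G_iz^i\Bigr).
\]
Thus $P_m(G)$ is $G_0^m$ times the $m$th power sum of the roots of $G$. It is a homogeneous integer polynomial of degree $m$ in $G_0,\dots,G_D$. Over a torsion-free $\Z_p$-algebra,
\begin{equation}\label{eq:cong}
G\equiv G'\pmod p\quad\Longrightarrow\quad P_N(G)\equiv P_N(G')\pmod{pN}.
\end{equation}
Indeed, the two series under the logarithm then have a quotient congruent to $1$ modulo $p$, and the logarithm of that quotient is divisible by $p$.

The polynomial $E$ is $H^{\kappa+1}$ times the characteristic polynomial of $\rho$, so $\Psi=P_N(E)$. Obtain $E'$ from $E$ by deleting all monomials larger than $\piv^{\kappa+1}$. Lemma~\ref{lem:limit} gives $E'\equiv E\pmod p$. By \eqref{eq:cong} and the homogeneity of $P_N$,
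\[
\coeff(\Psi,\piv^{(\kappa+1)N})\equiv\coeff(P_N(E'),\piv^{(\kappa+1)N})=P_N\bigl(\coeff(E',\piv^{\kappa+1})\bigr)\pmod{p^{K+1}}.
\]
By Lemma~\ref{lem:limit} again, the last argument of $P_N$ is congruent modulo $p$ to
$[c]^{\kappa+1}\prod_x(T-[\bar\sigma(x)^\kappa\zeta^{\nu(x)}])$.
Apply \eqref{eq:cong} over the Witt vectors of $\overline\F_Q$ and divide by the unit $[c]^{(\kappa+1)N}$. We find that
\[
\Sigma(\zeta):=\sum_x[\bar\sigma(x)]^{\kappa N}[\zeta]^{N\nu(x)}\pmod{p^{K+1}}
\]
is a $2$-sum.

\emph{Fourier inversion.}
The integer $N$ is prime to $Q-1$, and $0\le\nu_i\le D_i<Q-1$. By orthogonality of characters, the sum in (b) equals
\[
(Q-1)^{-r}\sum_{e}\;\sum_{\zeta\in(\F_Q^*)^r}\omega(e)\,[\zeta]^{-Ne}\,\Sigma(\zeta),
\]
where $0\le e_i\le D_i$. This is a $2$-sum.
\end{proof}

\section{Computing Chow forms of equidimensional components}

\subsection{Isolated points}

Let $f_1,\dots,f_m\in\kk[\xi_0][x_1,\dots,x_n]$, where $\xi_0$ is a possibly empty list of small and large variables. Let $Z\subseteq\A^n$ be their zero set. We build an instance that counts every isolated point of $Z$ exactly once. Its variables are, in order,
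\[
\xi_0,\quad\lambda,\quad\lambda',\quad\alpha,\quad\delta,\quad\beta,\quad\beta',\quad t.
\]
Here $\lambda$ and $\lambda'$ are matrices of small variables. The variables $\delta,\beta'$ are small and $\alpha,\beta,t$ are large. None of the monic systems will involve $\alpha$, $\beta$ or $\beta'$. For $a$ algebraic over the remaining variables, the definition of the order gives
\begin{align*}
|\beta'a|\le1&\iff a\in O,\\
|\beta a|\le1&\iff a\in\mm,\\
|\alpha a|\le1&\iff a\in O\text{ and }\st a\text{ is $\delta$-infinitesimal}.
\end{align*}
An element is \emph{$\delta$-infinitesimal} if it is $0$, or has scale $\delta$ and valuation less than $1$.

Fix $d\ge2$ larger than the degrees of the $f_j$. The system $\X$ is
\[
x_i^d=t\sum_j\lambda_{ij}f_j(x)\qquad(1\le i\le n).
\]
There are $n+2$ tests.
\begin{itemize}
\item Test $0$ has no $y$-variables. Its polynomials are all $\beta'x_l$ and all $\beta f_j(x)$.
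\item Test $*$ has a copy of $\X$ in the variables $y$. Its polynomials are all $\beta(y_l-x_l)$.
\item Test $i$, for $1\le i\le n$, uses the list
\[
h=\bigl(f_1(y),\dots,f_m(y),\;y_1-x_1,\dots,y_{i-1}-x_{i-1},\;y_i-x_i-\delta\bigr).
\]
Its system is $y_l^d=t\sum_j\lambda'_{lj}h_j$. Its polynomials are all $\beta h_j$ and all $\alpha(y_l-x_l)$.
\end{itemize}
Define $\omega_0(\nu)=1/\nu_*$ if $\nu_0=1$, $\nu_*\ge1$ and $\nu_1=\dots=\nu_n=0$. Define $\omega_0(\nu)=0$ otherwise. We call $\omega_0(\nu(x))$ the \emph{weight} of the root $x$.

\begin{proposition}\label{prop:isolated}
A root $x$ of $\X$ has nonzero weight if and only if $x\in O^n$ and $\st x$ is an isolated point of $Z$. For each isolated point $P$, the number $m_P$ of roots with $\st x=P$ is positive, and each of them has weight $1/m_P$.
\end{proposition}

\begin{proof}
We have $\nu_0(x)=1$ exactly when $x\in O^n$ and $P=\st x$ lies on $Z$. In that case $\nu_*(x)$ is the number of roots reducing to $P$. Every isolated point arises in this way, by Lemma~\ref{lem:perturb}. It remains to show, when $\nu_0(x)=1$, that $P$ is not isolated if and only if $\nu_i(x)>0$ for some $1\le i\le n$. Put $\Omega_0=\overline{\kk(\xi_0,\lambda,\lambda')}$. Note that $P$ is algebraic over $\kk(\xi_0,\lambda)$.

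Suppose that $y$ passes test $i$. Then $P'=\st y$ lies on $Z$, the coordinates of $P'-P$ are $\delta$-infinitesimal, and $P'_i-P_i=\delta\ne0$. If $P$ were isolated, some $g\in\Omega_0[y]$ would have $g(P)=1$ and vanish on the other components of $Z$. Then $g(P')-g(P)=-1$ would be $\delta$-infinitesimal, which is false.

Suppose conversely that $P$ is not isolated. Let $Z_i=Z\cap\{y_1=P_1,\dots,y_i=P_i\}$, and take the least $i$ such that $P$ is isolated in $Z_i$. Then $1\le i\le n$. By the principal ideal theorem, some component of $Z_{i-1}$ through $P$ is a curve $G$, and $y_i$ is not constant on $G$.

Choose a place of the function field $\Omega_0(G)$ centered at $P$. On the subfield $\Omega_0(y_i-P_i)$ it is the place at $0$. All extensions of a valuation to an algebraic closure are conjugate. Hence there is an $\Omega_0$-embedding $\Omega_0(G)\to\overline{\Omega_0(\delta)}$ that sends $y_i-P_i$ to $\delta$, and sends the functions vanishing at the place to $\delta$-infinitesimals. Let $P'$ be the image of the coordinate functions. Then $P'-P$ is $\delta$-infinitesimal. As a generic point of $G$, the point $P'$ lies on no other component of $Z_{i-1}$. So it is isolated in $Z_{i-1}\cap\{y_i=P_i+\delta\}$.

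This last set is the zero set of the reductions $\st h_j$ in test $i$. Their coefficients are algebraic over $\kk(\xi_0,\lambda,\delta)$. Lemma~\ref{lem:perturb}, applied with $\lambda'$, gives a root $y$ with $\st y=P'$. This root passes test $i$.
\end{proof}

\subsection{The Chow form on a generic line}

Write $C=C_{V_k}$ and $\Delta=\deg C=(k+1)\deg V_k$. Let $v,w$ be $(k+1)\times(n+1)$ matrices and let $\ell$ be a linear form, with all their entries algebraically independent over $\overline\F$. Let $Z$ be the affine variety in the variables $(x_0,\dots,x_n,z)$ defined by
\begin{equation}\label{eq:pencil}
F_1(x)=\dots=F_m(x)=0,\qquad(w-zv)\,x=0,\qquad\ell(x)=1.
\end{equation}

\begin{lemma}\label{lem:pencil}
The variety $Z$ has exactly $\Delta$ isolated points $P$. Their $z$-coordinates $z_P$ are distinct, and
\[
C(w-zv)=C(v)\prod_P(z_P-z).
\]
\end{lemma}

\begin{proof}
Let $Y$ be the union of the components of $V$ of dimension less than $k$ and the intersections of $V_k$ with the components of dimension greater than $k$. Then $\dim Y<k$. Requiring $\Lambda_u$ to contain a given point imposes $k+1$ independent conditions on $u$, and two distinct points impose $2(k+1)$. So the matrices $u$ for which $\Lambda_u$ meets $Y$, or contains two points of $V_k$, lie in a set of codimension at least two. The generic line $w-zv$ misses this set.

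Since $C$ is squarefree and $\overline\F$ is perfect, the pairs $(u,v)$ with $C(u)=0$ and $dC_u(v)=0$ form a set of codimension at least two. So the generic line is nowhere tangent to $C=0$. The polynomial $C(w-zv)$ therefore has $\Delta$ simple roots, and its leading coefficient is $(-1)^\Delta C(v)$. For each root $z$, the space $\Lambda_{w-zv}$ meets $V_k$ in exactly one point, and this point lies on no larger component.

Consider the solutions in $V\times\A^1$ of the $k+1$ equations $(w-zv)x=0$. On a component of $V$ of dimension $k'>k$, they form a closed set all of whose components have dimension at least $k'+1-(k+1)\ge1$. The only other solutions are the $\Delta$ points just found, so these are the isolated ones. They are algebraic over $\overline\F(v,w)$, so they lie in the chart $\ell\ne0$. That chart is $Z$.
\end{proof}

\subsection{Finite fields}

\begin{proof}[Proof of Theorems~\ref{thm:degree} and~\ref{thm:coeff} for projective varieties over finite fields]
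Apply the construction of Proposition~\ref{prop:isolated} to \eqref{eq:pencil}, with $\sigma=z$. Let $D$ be the rank of $\X$. It is exponential and depends only on $n$ and the formal degrees. It bounds the ranks of the tests, and it bounds $\Delta$. Choose an extension $\F_Q$ of $\F$ with $Q-1>2^sD$. Choose $L$ with $p^L>D$, and put $K=4L$.

Pick a random matrix $v^0$ over $\F_Q$. With high probability $C(v^0)\ne0$, and we assume this. Given a matrix $w^0$ over $\F_Q$, put $v=v^0+\xi'$ and $w=w^0+\xi''$. The entries of $\xi'$, $\xi''$ and $\ell$ are small variables, and they make up $\xi_0$. Then $|C(v)|=1$. By Lemma~\ref{lem:pencil} the $z_P$ are the roots of a monic polynomial with coefficients of valuation at most $1$. Thus $|z_P|\le1$, and
\begin{equation}\label{eq:ratio}
C(w^0-zv^0)=C(v^0)\prod_P(\bar z_P-z).
\end{equation}
A root $x$ of $\X$ with $\st x=P$ has $\bar\sigma(x)=\bar z_P$. The function $\omega=p^L\omega_0$ takes $p$-integral values for $\nu_*\le D$. By Proposition~\ref{prop:isolated} and Theorem~\ref{thm:engine}, once the pivot and its coefficient are known,
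\[
S_\kappa=p^L\sum_P[\bar z_P]^{\kappa p^K}\pmod{p^{K+1}}
\]
is a $2$-sum.

\emph{Degree.}
We have $S_0=p^L\Delta$, and $\Delta<p^L$. So $S_0$ determines $\deg V_k=\Delta/(k+1)$.

\emph{Zeros.}
Put a new large variable $\theta$ at the front of $\xi_0$. Add a test with no $y$-variables and the single polynomial $\theta z$. It is passed exactly when $|\sigma(x)|<1$. Multiplying $\omega$ by its outcome, the sum with $\kappa=0$ gives the number of $P$ with $\bar z_P=0$. By \eqref{eq:ratio}, this number is positive exactly when $C(w^0)=0$.

\emph{Linear subspaces.}
Given equations for a linear subspace $\Lambda$, let the rows of $w^0$ be random linear combinations of them. If $V_k$ meets $\Lambda$, then $C(w^0)=0$. Otherwise each generic combination lowers the dimension of the intersection with $V_k$, so $k+1$ of them have no common zero on $V_k$. Then $C(w^0)$ is a nonzero polynomial of degree at most $\Delta$ in the random coefficients, and with high probability it does not vanish. Membership is the case where $\Lambda$ is a point.

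\emph{Coefficients.}
Let $R=\prod_P(1-[\bar z_P]^{p^K}\eta)$. By \eqref{eq:ratio} the multiset of the $\bar z_P$ is Galois invariant, so $R\in1+\eta\,\W[\eta]$. With $M=D+1$,
\[
p^{2L}\log R\equiv-\sum_{1\le\kappa<M}\frac{p^L}{\kappa}\,S_\kappa\,\eta^\kappa\pmod{p^{4L+1},\eta^M}.
\]
Apply Lemma~\ref{lem:exp} with $j=2$, with $2L$ in place of $L$, and with $0$ in place of $K$. It shows that
\[
\coeff(R,\eta^\Delta)\equiv(-1)^\Delta\bigl(C(w^0)/C(v^0)\bigr)^{p^K}\pmod p
\]
is a $3$-sum. The inverse of Frobenius is $\F_p$-linear, so $C(w^0)/C(v^0)$ is a $3$-sum modulo $p$. Its index includes $\Delta$, which we compute first, and the pair $(\piv,c)$, which depends on $w^0$.

Amplify the algorithm of Theorem~\ref{thm:engine}(a) until, with high probability, a single random string works for all of the exponentially many $w^0$. Choose that string once. The map $w^0\mapsto(\piv,c)$ is then in $\cl{FP}^{\CP2}=\cl{FP}^{\cl A_3}$, so it can be computed inside each summand. Since $Q-1>\Delta$, formula \eqref{eq:interp} over $\F_Q$ shows that the coefficients of $C/C(v^0)$ are $3$-sums. Find the leading coefficient by Lemma~\ref{lem:tools}(c), evaluate the requested one, and divide.
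\end{proof}

\subsection{The rational numbers}

Let the $F_j$ have integer coefficients. Let $\widetilde C$ be a primitive integer multiple of $C_{V_k}$, and let $C^{(p)}$ be the corresponding Chow form for the forms $F_j\bmod p$.

\begin{proposition}\label{prop:reduction}
The coefficients of $\widetilde C$ have exponential bit length. There is a nonzero integer $\mathfrak d$ of exponential bit length such that, for every prime $p\nmid\mathfrak d$, the reduction of $\widetilde C$ is a nonzero scalar multiple of $C^{(p)}$.
\end{proposition}

\begin{proof}
Use the same instance, but now treat the entries of $v,w,\ell$ as constants. That is, take $\kk=\overline{\Q(v,w,\ell)}$ or $\kk=\overline{\F_p(v,w,\ell)}$, with $\xi_0$ empty. A root with $\st x=P$ isolated then has $\bar\sigma(x)=z_P$. The instance is defined over $\Z[v,w,\ell]$, and the instance in characteristic $p$ is its reduction.

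Take $\kappa=1$. Lemma~\ref{lem:limit} holds for all $\zeta$, hence with $\zeta$ indeterminate:
\[
\Pi(T,\zeta):=\coeff(E,\piv^2)/c^2=\prod_x\bigl(T-\bar\sigma(x)\zeta^{\nu(x)}\bigr).
\]
The polynomials $H$ and $E$ have exponential degree and bit length. Indeed, a product is reduced to the monomial basis of a monic system in exponentially many rounds, each lowering the degree. A norm is then a determinant of exponential size, and only two norms are nested.

Let $\mathfrak d$ be a nonzero coefficient of $c\in\Z[v,w,\ell]$. For $p\nmid\mathfrak d$ the pivot is the same in characteristic $p$, so $\Pi$ reduces to its counterpart there. Extend the discrete valuation of the local ring $\Z[v,w,\ell]_{(p)}$ to the algebraic closure. Setting $\zeta=1$ shows that every $\bar\sigma(x)$ is integral for this valuation. Now compare linear factors in $T$. The multiset of pairs $(\bar\sigma(x),\nu(x))$ with $\bar\sigma(x)\ne0$ in characteristic $p$ is obtained from the one in characteristic zero by reducing, and discarding the pairs whose first entry becomes $0$.

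No pair of nonzero weight is lost on either side. In characteristic zero, $\prod_Pz_P=\widetilde C(w)/\widetilde C(v)$ is a unit, so each $z_P$ is a unit. In characteristic $p$, each $z_P$ is nonzero because $C^{(p)}(w)\ne0$. The pairs of weight $1/m$ list each $z_P$ with $m_P=m$ exactly $m$ times. So the multiset of all $z_P$ reduces to its counterpart in characteristic $p$. Taking products gives
$\widetilde C(w)/\widetilde C(v)\equiv C^{(p)}(w)/C^{(p)}(v)$,
and the two forms are proportional.

For the bit length, note that $\widetilde C(w-Tv)$ divides $c^2\Pi(T,1)$ over $\Q(v,w,\ell)$. Among its coefficients in $T$ are $\widetilde C(w)$ and $\pm\widetilde C(v)$, which are coprime. By Gauss's lemma it divides $c^2\Pi(T,1)$ in $\Z[v,w,\ell,T]$. Gelfond's inequality \cite[Lemma~1.6.11]{BG06} bounds the bit length of a factor by that of the product plus the sum of its partial degrees. Setting $T=0$ gives the claim.
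\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:degree} and~\ref{thm:coeff} for projective varieties over $\Q$]
Only exponentially many primes divide $\mathfrak d$ or the leading coefficient of $\widetilde C$. For every other prime, $C^{(p)}$ is the reduction of $C_{V_k}$ and has the same degree. For a zero test, scale the point to be integral. The value or coefficient of $\widetilde C$ in question has exponential bit length, so if it is nonzero it has only exponentially many prime factors. A random prime of sufficiently large polynomial length avoids all these exceptions, and we run the algorithm over $\F_p$. A question about a linear subspace is first reduced to a zero test as before, using random integer combinations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree} for affine varieties]
Embed $X\subseteq\A^n$ in $\A^{n+2}$ by setting two new coordinates to zero. Replace each equation $f$ by $x_0^df(x/x_0)$, with $d$ larger than its formal degree. Homogenizing gate by gate gives polynomial-size circuits for these forms. They define the union of $\overline X$ and the hyperplane at infinity, which has dimension $n+1$. So for $k\le n$, the $k$-dimensional components are exactly the closures of those of $X$.
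\end{proof}

\section{Projections}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
Translate so that $a=0$, and append a zero coordinate if necessary so that $m\ge2$. Let $\overline G$ be the closure in $\Pj^n\times\Pj^m$ of the graph of $h$ on $X$. Projection along $\Pj^n$ is a closed map. So $0\in\overline{h(X)}$ exactly when $\overline G$ meets $\Pj^n\times\{(1:0:\dots:0)\}$.

Bihomogenize the equations of the graph in coordinates $(x,y)$, and multiply each by $x_0y_0$. The resulting forms define the union of $\overline G$ with two divisors of dimension $n+m-1>n$. The components of this union that have dimension at most $n$ are exactly the components of $\overline G$.

Now pass to the Segre embedding, with coordinates $M_{il}=x_iy_l$. The image of the union is a projective variety $V$. It is defined by the $2\times2$ minors of $M$, together with the forms obtained from each bihomogeneous equation by substituting a column of $M$ for $x$ and a row of $M$ for $y$. These are polynomially many circuits. Let $\Lambda$ be the linear subspace given by $M_{il}=0$ for all $l\ge1$. Then $0\in\overline{h(X)}$ if and only if $V_k$ meets $\Lambda$ for some $k\le n$. Theorem~\ref{thm:degree} decides this.
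\end{proof}

\section{Hardness of Chow form coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{A normal form.}
As in \cite{Tor91}, we guess the oracle answers. Replace the $\cl{PP}$ oracle by a $\sP$ oracle. Let an integer $y\in[0,Y)$ encode a computation path together with guessed answers to its queries. Pack the true answers to the queries of this run, in a large base, into a single $\sP$ function $f(y)$. Pack the guesses in the same way into $g(y)$. Each path has exactly one correct sequence of guesses, so
\[
\Gamma(a)=\sum_{y:\;f(y)=g(y)}\varepsilon(y),\qquad f(y)=\sum_{0\le z<F}\psi(y,z).
\]
Here $Y$ and $F$ are exponential. The functions $\varepsilon(y)\in\{\pm1\}$, $\psi(y,z)\in\{0,1\}$ and $g(y)\in[0,F]$ are computable in polynomial time. Invalid encodings are given $f(y)=0$ and $g(y)=1$.

\emph{A signed subset sum.}
Consider the following vectors in $\mathbb N^5$:
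\begin{align*}
\text{a selector for each }y:&\quad\bigl(1,\;0,\;F(Y-y),\;F(Y^2-y^2),\;F-g(y)\bigr)&&\text{with sign }\varepsilon(y),\\
\text{an item for each }(y,z):&\quad\bigl(0,\;1,\;y,\;y^2,\;\psi(y,z)\bigr)&&\text{with sign }+1.
\end{align*}
Suppose a subset sums to the target $(1,F,FY,FY^2,F)$. It contains one selector $y^*$ and $F$ items, which satisfy $\sum y=Fy^*$ and $\sum y^2=F(y^*)^2$. Hence $\sum(y-y^*)^2=0$, and the items are precisely the $F$ items $(y^*,z)$. The last coordinate then says $f(y^*)=g(y^*)$. Conversely, every $y^*$ with $f(y^*)=g(y^*)$ gives such a subset.

Read the vectors as five-digit integers in an exponential base $b$, large enough that no subset sum has a carry and the target digits are below $b$. We obtain integers $1\le N_\iota<b^5$, signs $\varepsilon_\iota$, and a target $T<b^5$. The coefficient of $u^T$ in $\prod_\iota(1+\varepsilon_\iota u^{N_\iota})$ is $\Gamma(a)$. For each $\iota$, add a further index with exponent $2b^5-N_\iota>T$ and sign $+1$. The coefficient is unchanged, and the degree of the product becomes the known number $\Delta=2b^5(Y+YF)$.

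\emph{The variety.}
Encode the indices $\iota$ as bit strings. Define a finite affine set in coordinates $(x_1,\iota)$ by requiring that $\iota$ be a Boolean vector encoding a valid index, and that
\[
(-x_1)^{N_\iota}=-\varepsilon_\iota.
\]
These equations have polynomial-size circuits. We arithmetize the Boolean circuits for validity, for $\varepsilon_\iota$, and for the bits $N_{\iota,l}$ of $N_\iota$, and we write the power as $\prod_l\bigl(1+N_{\iota,l}((-x_1)^{2^l}-1)\bigr)$.

Homogenize the equations and multiply them by $x_0$. The resulting $V$ is the finite set together with a hyperplane of positive dimension, so $V_0$ is the finite set. In characteristic $0$ or $p>2b^5$, each index $\iota$ contributes $N_\iota$ distinct points. The Chow form is the product of the linear forms $u_0+u_1x_1+\cdots$ over all points. Setting $u_0=1$, $u_1=u$ and the other variables to zero turns it into $\prod_\iota(1+\varepsilon_\iota u^{N_\iota})$. So the coefficient of $u_0^{\Delta-T}u_1^T$ is $\Gamma(a)$.

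\emph{Consequences.}
The languages in $\cl{C_=P}^{\cl{PP}}$ are the zero sets of $\cl{GapP}^{\cl{PP}}$ functions, which gives the hardness of the zero test. Guessing oracle answers as above shows that $\CP3=\cl{PP}^{\cl{C_=P}^{\cl{PP}}}$. Relative to every oracle, $\cl{BPP}$ is low for $\cl{PP}$ \cite{KSTT92}. If the zero test were in $\cl{BPP}^{\cl{PP}}$, we would therefore have $\CP3\subseteq\cl{PP}^{\cl{BPP}^{\cl{PP}}}=\CP2$, and the hierarchy would collapse to $\CP2$.
\end{proof}

\begin{thebibliography}{AGOS26}\small
\bibitem[AGOS26]{AGOS26} R.~Andrews, A.~Garg, R.~Oliveira, \'E.~Schost. Some algebraic and geometric computations in CH via Chow forms. arXiv:2611.05289, 2026.
\bibitem[AGS26]{AGS26} R.~Andrews, A.~Garg, \'E.~Schost. Hilbert's Nullstellensatz is in the counting hierarchy. FOCS 2026. arXiv:2602.17904.
\bibitem[AHPS26]{AHPS26} S.~Agarwal, A.~Hari, A.~Pandey, H.~Shukla. Approximate polynomial satisfiability and integral closure membership in the counting hierarchy. arXiv:2610.42138, 2026.
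\bibitem[BC06]{BC06} P.~B\"urgisser, F.~Cucker. Counting complexity classes for numeric computations II: algebraic and semialgebraic sets. \emph{J. Complexity} 22, 2006.
\bibitem[BCH86]{BCH86} P.~Beame, S.~Cook, H.~J.~Hoover. Log depth circuits for division and related problems. \emph{SIAM J. Comput.} 15, 1986.
\bibitem[BG06]{BG06} E.~Bombieri, W.~Gubler. \emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.
\bibitem[BSTW26]{BSTW26} N.~Balaji, M.~Shirmohammadi, S.~Tavenas, J.~Worrell. Approximate polynomial satisfiability is in the counting hierarchy. arXiv:2610.00644, 2026.
\bibitem[Can90]{Can90} J.~Canny. Generalised characteristic polynomials. \emph{J. Symbolic Comput.} 9, 1990.
\bibitem[CDS96]{CDS96} E.~Cattani, A.~Dickenstein, B.~Sturmfels. Computing multidimensional residues. In \emph{Algorithms in Algebraic Geometry and Applications}, Birkh\"auser, 1996.
\bibitem[Dwo60]{Dwo60} B.~Dwork. On the rationality of the zeta function of an algebraic variety. \emph{Amer. J. Math.} 82, 1960.
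\bibitem[ES26]{ES26} J.~Elliott, \'E.~Schost. Primes of bad reduction for systems of polynomial equations. arXiv:2603.02279, 2026.
\bibitem[FMM11]{FMM11} H.~Fournier, G.~Malod, S.~Mengel. Monomials in arithmetic circuits: complete problems in the counting hierarchy. arXiv:1110.6271, 2011.
\bibitem[GH91]{GH91} M.~Giusti, J.~Heintz. Algorithmes -- disons rapides -- pour la d\'ecomposition d'une vari\'et\'e alg\'ebrique en composantes irr\'eductibles et \'equidimensionnelles. In \emph{Effective Methods in Algebraic Geometry}, Birkh\"auser, 1991.
\bibitem[GSS19]{GSS19} Z.~Guo, N.~Saxena, A.~Sinhababu. Algebraic dependencies and PSPACE algorithms in approximative complexity over any field. \emph{Theory Comput.} 15, 2019.
\bibitem[Ier89]{Ier89} D.~Ierardi. Quantifier elimination in the theory of an algebraically-closed field. STOC 1989.
\bibitem[JKSS04]{JKSS04} G.~Jeronimo, T.~Krick, J.~Sabia, M.~Sombra. The computational complexity of the Chow form. \emph{Found. Comput. Math.} 4, 2004.
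\bibitem[Koi96]{Koi96} P.~Koiran. Hilbert's Nullstellensatz is in the polynomial hierarchy. \emph{J. Complexity} 12, 1996.
\bibitem[KP07]{KP07} P.~Koiran, S.~Perifel. The complexity of two problems on arithmetic circuits. \emph{Theoret. Comput. Sci.} 389, 2007.
\bibitem[KSTT92]{KSTT92} J.~K\"obler, U.~Sch\"oning, S.~Toda, J.~Tor\'an. Turing machines with few accepting computations and low sets for PP. \emph{J. Comput. System Sci.} 44, 1992.
\bibitem[Mei26]{Mei26} A.~Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.
\bibitem[OAI26]{OAI26} OpenAI. Existential--universal real sentences in the counting hierarchy. Preprint, October 2026.
\bibitem[Stacks]{Stacks} The Stacks Project authors. \emph{The Stacks Project}.
\bibitem[Tor91]{Tor91} J.~Tor\'an. Complexity classes defined by counting quantifiers. \emph{J. ACM} 38, 1991.
\bibitem[TW92]{TW92} S.~Toda, O.~Watanabe. Polynomial-time 1-Turing reductions from \#PH to \#P. \emph{Theoret. Comput. Sci.} 100, 1992.
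\end{thebibliography}

\end{document}
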